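# Supersaturation of $C_4$ and $K_{2,t}$ at non-integer densities, and exact values beyond excess $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy determined asymptotically the minimum number of copies of $C_4$ and $K_{2,t}$ in a subgraph of $K_{n,n}$ with $(\sqrt\lambda+o(1))n^{3/2}$ edges when $\lambda$ is an integer. We determine it for an infinite two-parameter family of non-integer $\lambda$. For example, $(\frac32+o(1))n^{3/2}$ edges force $(\frac34+o(1))n^2$ quadrilaterals, and this is sharp. For every real $\lambda>1$ we determine the minimum number of quadrilaterals within a factor $1.21$. For $n=q^2+q+1$, we also extend the range of excess over the Zarankiewicz number in which the minimum is known exactly from $n$ to $2n-3q$.

## 1. Introduction

Let $F(n+n,m)$ be the minimum number of copies of $F$ in a subgraph of $K_{n,n}$ with $m$ edges. We say that $m=m(n)$ has *density* $\lambda$ if $m=(\sqrt\lambda+o(1))n^{3/2}$. Write $\lambda=k+\theta$, where $k=\lfloor\lambda\rfloor$, and put
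$$f_t(\lambda)=\binom kt+\theta\binom k{t-1},\qquad 
L(\lambda)=\frac{f_2(\lambda)}2=\frac{\lambda(\lambda-1)+\theta(1-\theta)}4 .$$

### Previous results

The best results I know of are the following, due to Nagy [8]. The numbering is that of the arXiv version.

* **Integer densities** (Theorems 1.10 and 4.5). If $m$ has positive integer density $k$, then $C_4(n+n,m)/n^2\to k(k-1)/4$, and $K_{2,t}(n+n,m)/n^2\to\binom kt$ for $t\ge3$. The construction follows ideas of Mörs [7] and Füredi [3].
* **Other densities** (Theorem 1.9). At density $\lambda>1$, we have $C_4(n+n,m)\ge(\lambda(\lambda-1)/4+o(1))n^2$. Random graphs give the upper bound $(\lambda^2/4+o(1))n^2$.
* **Exact values** (Theorem 3.1). Let $n=q^2+q+1$ with $q$ a prime power, so that the Zarankiewicz number is $n(q+1)$. Then $C_4(n+n,n(q+1)+h)=(q+1)h$ for $0\le h\le n$. The almost difference sets used here also appear in Michel and Ding [6].

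Nagy also observes that the convexity bound can be sharpened using the integrality of degrees and codegrees. All lower bounds below are instances of this "improved theoretical lower bound". Our contribution is the constructions that attain it.

For the host graph $K_n$, He, Ma and Yang [4] obtained exact results for very small excess, and the order of magnitude for every excess, when $n=q^2+q+1$ and $q$ is a large power of $2$.

### New results

To my knowledge, the limit of $C_4(n+n,m)/n^2$ was not known at any non-integer density $\lambda>1$.

**Theorem 1.** *Let $Q$ be an odd prime power, and write $Q+1=rs$ with $r,s$ positive integers and $s$ odd. Suppose that $m$ has density*
$$\lambda=\frac{Q^2}{r}=s(Q-1)+\frac1r .$$
*Then, as $n\to\infty$ through all integers,*
$$\frac{C_4(n+n,m)}{n^2}\to L(\lambda)=\frac{\lambda(\lambda-1)}4+\frac{r-1}{4r^2},
\qquad 
\frac{K_{2,t}(n+n,m)}{n^2}\to f_t(\lambda)\quad(t\ge3).$$

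These densities include $\frac94,\frac{25}6,\frac{49}8,\frac{81}{10},\frac{121}{12}$ and $\frac{25}2$. For every even $r$, infinitely many of them have fractional part $1/r$: take primes $Q\equiv r-1\pmod{2r}$. In particular, the theorem covers infinitely many half-integers, where the difference between $L(\lambda)$ and $\lambda(\lambda-1)/4$ is largest.

The second theorem asymptotically doubles the range of Nagy's exact result.

**Theorem 2.** *Let $q\notin\{2,3,4,8\}$ be a prime power and let $n=q^2+q+1$. For $n\le h\le 2n-3q$,*
$$C_4(n+n,\;n(q+1)+h)=(q+2)h-n .$$

By [8, Proposition 3.7], a graph containing the incidence graph of a projective plane of order $q$ cannot attain this value when $h>n$. So the extremal graphs change in kind at $h=n$, although the lower bound remains sharp.

I do not determine the limit at every density. The last theorem bounds the remaining gap.

**Theorem 3.** *(a) If $m$ has density $\lambda=k+\theta>1$, then*
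$$L(\lambda)-o(1)\le\frac{C_4(n+n,m)}{n^2}\le L(\lambda)+\frac14\min\Big\{\theta^2,\ \frac{k(1-\theta)^2}{k+1}\Big\}+o(1).$$
*The ratio of the two limiting bounds is at most $(1+\sqrt2)/2<1.21$.*

*(b) If $n=q^2+q+1$ with $q$ a prime power, and $1\le h=o(n^{3/2})$, then*
$$C_4(n+n,\;n(q+1)+h)=(1+o(1))\,h\sqrt n.$$

For these $n$, part (b) replaces the constant $\frac12$ in [8, Theorem 1.9(ii)] by the sharp constant $1$.

## 2. Preliminaries

Let $G\subseteq K_{n,n}$ have parts $X$ and $Y$. For distinct $u,v$ in the same part, let $c(u,v)$ be their number of common neighbours, called their *codegree*. Put
$$S_t(G)=\sum_{\{u,v\}}\binom{c(u,v)}t,$$
where the sum is over the pairs in $X$ and the pairs in $Y$. For $t\geq3$ this is the number of copies of $K_{2,t}$. For $t=2$ it is twice the number of copies of $C_4$.

**Lemma 4.** *If $G$ has $m$ edges and $m$ has density $\lambda$, then $S_t(G)\ge(f_t(\lambda)-o(1))n^2$ for each fixed $t\geq 2$.*

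*Proof.* By convexity, the codegrees in $X$ sum to
$$\sum_{y\in Y}\binom{d(y)}2\ge n\binom{m/n}2=(\lambda+o(1))\binom n2.$$
The same bound holds in $Y$. The sequence $c\mapsto\binom ct$ is convex, so
$$\binom ct\ge\binom kt+(c-k)\binom k{t-1}$$
for all integers $c\ge0$. Sum this over all pairs. ∎

To adjust the number of edges we use the standard device of adding random edges.

**Lemma 5.** *Let $G\subseteq K_{n,n}$ have maximum degree at most $\Delta$ and $e\le m<n^2$ edges. Put*
$$\pi=\frac{m-e}{n^2-e},\qquad \sigma=2\Delta\pi+n\pi^2.$$
*There is a graph $G'$ with $G\subseteq G'\subseteq K_{n,n}$ and exactly $m$ edges such that*
$$S_t(G')\le\sum_{\{u,v\}}\ \sum_{j=0}^t\binom{c_G(u,v)}{t-j}\frac{\sigma^j}{j!}.$$

*Proof.* Add a uniformly random set of $m-e$ non-edges. Any $i$ given non-edges are all added with probability at most $\pi^i$.

Fix $u,v$ in the same part, and let $Z$ be their number of new common neighbours. Give a vertex of the other part weight $\pi$ if it is adjacent in $G$ to exactly one of $u,v$, and weight $\pi^2$ if it is adjacent to neither. The total weight is at most $\sigma$.

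Different vertices need disjoint sets of new edges to become common neighbours. So $j$ given vertices all do so with probability at most the product of their weights. Hence $\mathbb E\binom Zj\le\sigma^j/j!$. Now use $\binom{c+Z}t=\sum_j\binom c{t-j}\binom Zj$ and take expectations. ∎

Call a sequence of graphs $G\subseteq K_{n,n}$ *$\mu$-good* if it has $(\sqrt\mu+o(1))n^{3/2}$ edges, maximum degree at most $(\sqrt\mu+o(1))\sqrt n$, and bounded codegrees.

Let $G$ be $\mu$-good and let $m$ have density $\lambda\ge\mu$. If $e(G)>m$, first delete the $o(n^{3/2})$ surplus edges; this increases no codegree. In Lemma 5 we then have
$$\sigma\to2\sqrt\mu(\sqrt\lambda-\sqrt\mu)+(\sqrt\lambda-\sqrt\mu)^2=\lambda-\mu. \tag{1}$$
The case $\mu=\lambda$ gives the following.

**Corollary 6.** *If $G$ is $\lambda$-good and $m$ has density $\lambda$, then some $G'\subseteq K_{n,n}$ with exactly $m$ edges satisfies $S_t(G')\le S_t(G)+o(n^2)$.*

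Let $\chi$ be the quadratic character of $\mathbb F_p$, where $p$ is an odd prime, with $\chi(0)=0$. Weil's bound [10] states that $|\sum_x\chi(g(x))|\le(\deg g-1)\sqrt p$ for every nonconstant squarefree polynomial $g$. We need a well-known consequence.

**Lemma 7.** *Fix $d$ and let $p$ be sufficiently large. For any distinct $z_1,\dots,z_d\in\mathbb F_p$ and any signs $\varepsilon_1,\dots,\varepsilon_d$, there is $b\in\mathbb F_p$ with $\chi(z_i-b)=\varepsilon_i$ for all $i$.*

*Proof.* Expanding the product and applying Weil's bound gives
$$\sum_b\prod_i\bigl(1+\varepsilon_i\chi(z_i-b)\bigr)\ge p-d2^d\sqrt p.$$
The terms with $b\in\{z_1,\dots,z_d\}$ contribute at most $d2^d$. Any other nonzero term gives the required $b$. ∎

Throughout, $\langle v,w\rangle$ denotes the determinant of two vectors in a two-dimensional space with a fixed basis.

## 3. Proof of Theorem 1

Fix $Q,r,s$, so that $k=s(Q-1)$. We need nearly regular graphs of density $\lambda$ whose codegrees are at most $k$, except for a proportion $1/r$ that may equal $k+1$.

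We glue together incidence graphs of points and parabolas so that the fluctuations in their codegrees cancel. This kind of cancellation comes from the constructions of generalized Hadamard matrices by Butson [1], Jungnickel [5], and de Launey and Dawson [2]. Here the sign pattern is Paley's conference matrix [9], whose zero diagonal produces two consecutive codegrees. We then take a quotient, in the spirit of [3], by a group chosen so that the two codegrees remain consecutive.

### The sign pattern

View $\mathbb F_{Q^2}$ as a plane over $\mathbb F_Q$, and let $\omega\in\mathbb F_{Q^2}^*$ have order $s$. Multiplication by $\omega$ has determinant $\omega^{Q+1}=1$.

Since $s$ is odd and divides $Q+1$, it is coprime to $Q-1$. Thus the group generated by $\omega$ acts freely on the $Q+1$ one-dimensional subspaces. We may therefore choose a set $\Omega$ consisting of one nonzero vector from each of these subspaces, with $\omega\Omega=\Omega$. It splits into $r$ orbits of size $s$.

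Let $\eta$ be the quadratic character of $\mathbb F_Q$, and put $C_{\alpha\beta}=\eta(\langle\alpha,\beta\rangle)$ for $\alpha,\beta\in\Omega$. This matrix has zero diagonal and entries $\pm1$ elsewhere. It satisfies
$$C_{\omega\alpha,\omega\beta}=C_{\alpha\beta},\qquad C_{\beta\alpha}=\eta(-1)C_{\alpha\beta}.$$
For $\alpha\ne\alpha'$, the map $\beta\mapsto\langle\alpha,\beta\rangle/\langle\alpha',\beta\rangle$ is a bijection from $\Omega\setminus\{\alpha,\alpha'\}$ to $\mathbb F_Q^*$. Therefore
$$\sum_{\beta\ne\alpha,\alpha'}C_{\alpha\beta}C_{\alpha'\beta}=0. \tag{2}$$
The same identity holds for columns.

Let $p\equiv1\pmod s$ be a large prime and let $\zeta\in\mathbb F_p^*$ have order $s$. Since $s$ is odd, $\chi(\zeta)=1$.

**Lemma 8.** *There are injections $\alpha\mapsto a_\alpha$ and $\beta\mapsto b_\beta$ from $\Omega$ to $\mathbb F_p$ such that*
$$a_{\omega\alpha}=\zeta a_\alpha,\qquad b_{\omega\beta}=\zeta b_\beta,\qquad \chi(a_\alpha-b_\beta)=C_{\alpha\beta}\quad\text{for }\alpha\ne\beta.$$

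*Proof.* Define $a$ by mapping the $r$ orbits equivariantly onto $r$ different cosets of the subgroup of $\mathbb F_p^*$ generated by $\zeta$.

For one $\beta$ in each orbit, use Lemma 7 to choose $b_\beta$ with $\chi(a_\alpha-b_\beta)=C_{\alpha\beta}$ for all $\alpha\ne\beta$. Put $b_{\omega^i\beta}=\zeta^ib_\beta$. For $\alpha\neq\omega^i\beta$ we then have
$$\chi(a_\alpha-b_{\omega^i\beta})=\chi(a_{\omega^{-i}\alpha}-b_\beta)=C_{\omega^{-i}\alpha,\beta}=C_{\alpha,\omega^i\beta}.$$

If $b_\beta=b_{\beta'}$ with $\beta\ne\beta'$, then columns $\beta$ and $\beta'$ agree outside rows $\beta,\beta'$. This contradicts the column version of (2). ∎

### The covering graph

Let $H$ be the bipartite graph whose parts are two copies of $\Omega\times\mathbb F_p^2$. Join $(\alpha,x,y)$ in the first part to $(\beta,z,w)$ in the second if
$$\alpha\ne\beta\quad\text{and}\quad(x-z)^2=(a_\alpha-b_\beta)(y-w). \tag{3}$$
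Since $a_\alpha\ne b_\beta$ for $\alpha\ne\beta$, the graph $H$ is $Qp$-regular.

**Lemma 9.** *Two distinct vertices in the same part of $H$ have exactly $Q-1$ common neighbours if their first coordinates differ. Otherwise they have $Q$ or $0$.*

*Proof.* Take $(\alpha,x,y)$ and $(\alpha',x',y')$ in the first part, and put $\delta=x-x'$ and $\varepsilon=y-y'$. Fix $\beta\notin\{\alpha,\alpha'\}$, and put $u=a_\alpha-b_\beta$ and $u'=a_{\alpha'}-b_\beta$.

Set $Z=x'-z$ and eliminate $w$ from the two equations (3). The common neighbours $(\beta,z,w)$ correspond bijectively to the solutions $Z$ of $\varepsilon=(Z+\delta)^2/u-Z^2/u'$, that is, of
$$(u'-u)Z^2+2u'\delta Z+u'\delta^2-uu'\varepsilon=0. \tag{4}$$

If $\alpha\ne\alpha'$, then (4) is quadratic with discriminant $4uu'D$, where
$$D=\delta^2+(a_{\alpha'}-a_\alpha)\varepsilon .$$
So it has $1+C_{\alpha\beta}C_{\alpha'\beta}\chi(D)$ solutions. The quantity $D$ does not depend on $\beta$. By (2), summing over the $Q-1$ choices of $\beta$ gives exactly $Q-1$.

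If $\alpha=\alpha'$ and $\delta\ne0$, then (4) has one solution for each of the $Q$ choices of $\beta$. If $\alpha=\alpha'$ and $\delta=0$, then $\varepsilon\ne0$ and there is no solution.

For the second part, write (3) as $(z-x)^2=(b_\beta-a_\alpha)(w-y)$. The same argument applies, using the injectivity of $b$ and the column version of (2). ∎

### The quotient

The map $\tau(\alpha,x,y)=(\omega\alpha,\zeta x,\zeta y)$, applied to both parts, multiplies both sides of the equation in (3) by $\zeta^2$. So $\tau$ is an automorphism of $H$. Each of its orbits consists of $s$ vertices with distinct first coordinates.

Let $G_p$ be the simple bipartite graph on the $\tau$-orbits in which two orbits are adjacent if $H$ has an edge between them. Each part has $rp^2$ vertices. These fall into $r$ *classes* of size $p^2$, according to the $\omega$-orbit of the first coordinate. Write $\bar v$ for the orbit of $v$.

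*Codegrees.* Let $\bar v\ne\bar v'$ lie in the same part. Each of their common neighbours has a representative adjacent to $v$, and this representative is adjacent to some $\tau^iv'$. Hence
$$c_{G_p}(\bar v,\bar v')\le\sum_{i=0}^{s-1}c_H(v,\tau^iv').$$
Exactly one $\tau^iv'$ has the same first coordinate as $v$ if $\bar v,\bar v'$ lie in the same class, and none does otherwise. Lemma 9 gives
$$c_{G_p}(\bar v,\bar v')\le\begin{cases}k+1&\text{if }\bar v,\bar v'\text{ lie in the same class},\\ k&\text{otherwise}.\end{cases}\tag{5}$$

*Degrees.* The degree of $\bar v$ is the number of orbits meeting $N_H(v)$. If a vertex of $N_H(v)$ shares its orbit with another vertex of $N_H(v)$, then it is a common neighbour of $v$ and $\tau^iv$ for some $0<i<s$. By Lemma 9 there are at most $(s-1)(Q-1)\le k$ such vertices. So all degrees of $G_p$ lie between $Qp-k$ and $Qp$.

### Conclusion

Given $n$, let $p$ be the largest prime with $p\equiv1\pmod s$ and $rp^2\le n$. By the prime number theorem for arithmetic progressions, $rp^2=(1-o(1))n$. Add isolated vertices to $G_p$ to obtain $G\subseteq K_{n,n}$.

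Since $Qp=(\sqrt\lambda+o(1))\sqrt n$, the graph $G$ is $\lambda$-good. By (5),
$$S_t(G)\le\left[\Big(1-\frac1r\Big)\binom kt+\frac1r\binom{k+1}t+o(1)\right]n^2=(f_t(\lambda)+o(1))n^2.$$
Corollary 6 gives the upper bounds in Theorem 1, and Lemma 4 gives the lower bounds. ∎

## 4. Proof of Theorem 2

Let $n=q^2+q+1$, and let $G\subseteq K_{n,n}$ have $n(q+1)+h$ edges. Since $\binom c2\ge c-1$ for integers $c$, the number of quadrilaterals in $G$ is at least
$$\sum_{y\in Y}\binom{d(y)}2-\binom n2.$$
For integers $d,d_0$ we have $\binom d2\ge\binom{d_0}2+d_0(d-d_0)$. Take $d_0=q+1$ and $d_0=q+2$, and use $n\binom{q+1}2=\binom n2$. This gives
$$C_4(n+n,n(q+1)+h)\ge\max\{(q+1)h,\ (q+2)h-n\}. \tag{6}$$

The value $(q+2)h-n$ is attained if all degrees in $Y$ lie in $\{q+2,q+3\}$ and all codegrees in $X$ lie in $\{1,2\}$. We construct such a graph by deleting $q-1$ incidences from the projective plane and then adding edges.

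Let $V=\mathbb F_q^2\setminus\{0\}$. Write $[v]$ for the *direction* of $v\in V$, that is, the subspace it spans.

**Lemma 10.** *If $q\notin\{2,3,4,8\}$, there are direction-preserving permutations $\varphi_1,\varphi_2$ of $V$ such that:*

1. *$(\varphi_1^{-1}\varphi_2)^2$ has no fixed point;*
2. *there are no $v,v'\in V$ and $i,j\in\{1,2\}$ with $\langle v,\varphi_j(v')\rangle=\langle v',\varphi_i(v)\rangle=1$.*

*Proof.* For odd $q\geq5$, put $\varphi_i(v)=e_iv$, where $e_1=1$ and $e_2\notin\{0,\pm1\}$. Property 1 is clear. A violation of property 2 would give $e_j=-e_i$, which is impossible.

For even $q\ge16$, let $\mathrm{Tr}$ be the trace to $\mathbb F_2$. Choose $e_1\ne0$ with $\mathrm{Tr}(e_1)=0$. The equations $\mathrm{Tr}(e_2)=\mathrm{Tr}(e_1e_2)=0$ have at least $q/4\ge4$ solutions, so choose one with $e_2\notin\{0,e_1\}$. Since $\mathrm{Tr}(e^2)=\mathrm{Tr}(e)$, we have $\mathrm{Tr}(e_ie_j)=0$ for all $i,j$.

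Let $N(x,y)=x^2+xy+\nu y^2$ with $\mathrm{Tr}(\nu)=1$, so that $N$ has no zero on $V$. Put $\varphi_i(v)=e_iv/N(v)$. These maps are involutions, and $\varphi_1\varphi_2(v)=(e_1/e_2)v$. This gives property 1.

Suppose property 2 fails, and put $\delta=\langle v,v'\rangle$. Then $\delta\ne0$, $N(v)=e_i\delta$ and $N(v')=e_j\delta$. Hence
$$N(zv+v')=\delta(e_iz^2+z+e_j).$$
The right side has a root $z\in\mathbb F_q$, because $\mathrm{Tr}(e_ie_j)=0$. But $zv+v'\neq0$, a contradiction. ∎

### The construction

Choose $a,b\in V$ with $\langle a,\varphi_1(b)\rangle=1$. The directions $A=[a]$ and $B=[b]$ are distinct. Let $T$ be any set of $h-n$ vectors whose directions are neither $A$ nor $B$. Such a set exists, since $0\le h-n\le n-3q=(q-1)^2$.

With $D$ ranging over the $q+1$ directions, take
$$X=\{x_v:v\in V\}\cup\{R_D\}_D\cup\{P\},\qquad Y=\{y_w:w\in V\}\cup\{g_D\}_D\cup\{\ell\}.$$
Both sets have size $n$. There are four types of edges.

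* **(E1)** The edges $x_vy_w$ with $\langle v,w\rangle=1$, and all edges $x_vg_{[v]}$, $R_{[w]}y_w$, $Pg_D$ and $R_D\ell$.
* **(E2)** The edges $x_vy_{\varphi_1(v)}$ for $v\ne a,b$, and $x_vy_{\varphi_2(v)}$ for $v\in T$.
* **(E3)** The four edges $Py_{\varphi_1(a)}$, $R_Ay_{\varphi_1(b)}$, $x_ag_B$ and $x_b\ell$.
* **(E4)** The edges of a path $R_A,g_A,\dots,R_B,g_B$ through all the vertices $R_D$ and $g_D$, containing no edge $R_Dg_D$ with $D\ne A,B$.

To obtain the path, label the directions other than $A,B$ by $\mathbb Z_{q-1}$, and join $R_i$ to $g_{i+1}$ and $g_{i+2}$. This gives a single cycle. Delete $R_0g_1$, and add $R_Ag_A$, $R_0g_A$, $R_Bg_1$ and $R_Bg_B$.

All the listed edges are distinct. We will use two further facts: $R_Bg_A$ is not an edge, and no edge of type (E2) meets $x_a$, $x_b$, $y_{\varphi_1(a)}$ or $y_{\varphi_1(b)}$.

### Degrees in $Y$

Each $y_w$ has $q+1$ edges of type (E1), one edge coming from $\varphi_1$ or from (E3), and one more exactly when $w\in\varphi_2(T)$. Each $g_D$ has $q$ edges of type (E1) and two others. The vertex $\ell$ has degree $q+2$.

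So all degrees in $Y$ are $q+2$ or $q+3$, and the number of edges is $n(q+2)+|T|=n(q+1)+h$.

### Codegrees in $X$

We check that every pair has one or two common neighbours.

**Case 1: $x_v,x_{v'}$ with $[v]\ne[v']$.** Exactly one $w$ satisfies $\langle v,w\rangle=\langle v',w\rangle=1$. Any other common neighbour $y_w$ uses one edge of type (E1) and one of type (E2). There is at most one such $w$ in each of the directions $[v]$ and $[v']$, and property 2 prevents both from occurring.

The only other possible common neighbour is $g_B$, when, say, $v=a$ and $[v']=B$. Then there is no common neighbour of the mixed kind. Indeed, $x_a$ has no (E2) edge. Also, the only $w$ of direction $B$ with $\langle a,w\rangle=1$ is $\varphi_1(b)$, and $y_{\varphi_1(b)}$ has no (E2) edge.

**Case 2: $x_v,x_{v'}$ with $[v]=[v']$.** The vertex $g_{[v]}$ is a common neighbour. Any other uses two (E2) edges, so it requires $\varphi_1(v)=\varphi_2(v')$ or $\varphi_2(v)=\varphi_1(v')$. By property 1, at most one of these holds.

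**Case 3: $R_D,x_v$ with $D\ne[v]$.** Exactly one $y_w$ with $[w]=D$ is adjacent to $x_v$. We show that there is at most one further common neighbour.

If $D=A$, the candidates are $\ell$, when $v=b$, and $y_{\varphi_1(b)}$, when $\langle v,\varphi_1(b)\rangle=1$. These conditions exclude each other.

If $D\ne A$ and $v\ne a,b$, the only candidate is $g_{[v]}$. If $v=a$, the candidates are $g_A$ and $g_B$, and no $R_D$ is adjacent to both. If $D\neq A$ and $v=b$, the candidates are $\ell$ and $g_B$, and $R_D$ is not adjacent to $g_B$ because $D\ne B$.

**Case 4: $R_D,x_v$ with $D=[v]$.** If $D\ne A,B$, the common neighbours are the one or two (E2)-neighbours of $x_v$. If $D\in\{A,B\}$, they are $g_D$ and exactly one more vertex. That vertex is $y_{\varphi_1(b)}$ if $v=a$, is $\ell$ if $v=b$, and is $y_{\varphi_1(v)}$ otherwise.

**Case 5: $P,x_v$.** The vertex $g_{[v]}$ is a common neighbour. The other candidates are $g_B$, when $v=a$, and $y_{\varphi_1(a)}$, when $\langle v,\varphi_1(a)\rangle=1$. These conditions exclude each other.

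**Case 6: $P,R_D$.** If $D\ne A$, the common neighbours are the two neighbours of $R_D$ on the path. If $D=A$, they are $g_A$ and $y_{\varphi_1(a)}$.

**Case 7: $R_D,R_{D'}$.** They share $\ell$ and at most one neighbour on the path. The only other candidate is $y_{\varphi_1(b)}$, for the pair $R_A,R_B$. That pair has no common neighbour on the path.

Thus the graph has exactly $(q+2)h-n$ quadrilaterals. With (6), this proves Theorem 2. ∎

## 5. Proof of Theorem 3

We use the bipartite form of Füredi's graphs [3]. Let $p\equiv1\pmod K$ be prime, and let $U\le\mathbb F_p^*$ have order $K$. The graph $F_{K,p}$ has two copies of $(\mathbb F_p^2\setminus\{0\})/U$ as its parts, with $Uv$ adjacent to $Uw$ when $\langle v,w\rangle\in U$.

Each part has $(p^2-1)/K$ vertices, and the graph is $p$-regular. Distinct vertices $Uv,Uv'$ in the same part have $K^2/K=K$ common neighbours if $v,v'$ are independent, and none otherwise.

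**(a)** The lower bound is Lemma 4.

For the first upper bound, choose $p\equiv1\pmod k$ with $n\ge(p^2-1)/k=(1-o(1))n$, and add isolated vertices to $F_{k,p}$. The result is $k$-good and has codegrees at most $k$. By Lemma 5 and (1),
$$\frac{C_4(n+n,m)}{n^2}\le\frac12\left(\binom k2+k\theta+\frac{\theta^2}2\right)+o(1)=L(\lambda)+\frac{\theta^2}4+o(1).$$

For the second, put $K=k+1$ and choose $p\equiv1\pmod K$ with $M=(p^2-1)/K=(K/\lambda+o(1))n$. Choose independent uniformly random $n$-subsets of the two parts of $F_{K,p}$. The expected number of quadrilaterals in the induced subgraph is at most
$$\Big(\frac nM\Big)^4\binom M2\binom K2=\left(\frac{k\lambda^2}{4(k+1)}+o(1)\right)n^2.$$

By Hoeffding's inequality for the hypergeometric distribution, all its degrees are within $p^{2/3}$ of $pn/M=(\sqrt\lambda+o(1))\sqrt n$, except with probability at most $4M\exp(-2p^{1/3})=o(1)$. Conditioning on this event multiplies the expectation by at most $1+o(1)$. So some $\lambda$-good subgraph satisfies the displayed asymptotic bound. Now apply Corollary 6 and the identity
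$$\frac{k\lambda^2}{4(k+1)}=L(\lambda)+\frac{k(1-\theta)^2}{4(k+1)}.$$

It remains to bound the ratio. We have $4L(\lambda)=k(k-1)+2k\theta$. For $k\ge2$ this is at least $2$, while the minimum in the theorem is at most $\frac14$, so the ratio is at most $\frac98$. For $k=1$ the ratio is
$$1+\min\left\{\frac\theta2,\frac{(1-\theta)^2}{4\theta}\right\}.$$
This is largest at $\theta=\sqrt2-1$, where it equals $(1+\sqrt2)/2$.

**(b)** The lower bound follows from (6). For the upper bound, apply Lemma 5 to the incidence graph of a projective plane of order $q$. Here $\Delta=q+1$ and $\pi=h/(nq^2)$, so $\sigma=(2+o(1))h/n^{3/2}=o(1)$. All codegrees of the plane equal $1$, so the resulting graph has at most
$$\binom n2\Big(\sigma+\frac{\sigma^2}2\Big)=(1+o(1))h\sqrt n$$
quadrilaterals. ∎

It remains open whether $C_4(n+n,m)/n^2\to L(\lambda)$ at every density. In particular, the results above determine the limit at no density strictly between $1$ and $2$.
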